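# Partial lenses for recursive programs, and full abstraction for automatic differentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a latent hyperfibration whose fibrational dual models higher-order functions, general recursion and arbitrary recursive types. Interpreting a program in this dual computes its reverse derivative. We then prove that differentiation is fully abstract: contextually equivalent smooth programs, of any type, remain equivalent when contexts may use nested derivatives, custom gradients, stop-gradient and discontinuous tests. This fails in the presence of a parallel join.

## 1. Introduction

Cockett, Cruttwell, Gallagher and Pronk [3] developed latent fibrations with the differentiation of partial programs as a main application. They proved that every latent hyperfibration has a fibrational dual. The maps of the dual are *partial lenses*: a partial function going forwards, with maps going backwards in the fibres, as in backpropagation. Applying this to a full programming language raises two questions.

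1. Can the dual interpret higher-order functions together with general recursion?
2. Does the derivative of a higher-order program depend only on what the program does, or also on how it is written?

**Previous results.** First-order languages with recursion and a reverse derivative are modelled in [1, 4]. The lens approach to higher-order programs is known as CHAD [19]. It covers *total* higher-order languages with inductive and coinductive types [10], and *first-order* languages with while-loops [9]. The recent thesis [8] surveys this work. Vákár and Smeding [19, §11.2] single out the interaction between the order needed for recursion and the addition of cotangents as the obstacle to recursion and recursive types.

Other forms of automatic differentiation have been proved correct for recursive higher-order languages [11, 13, 20]. These correctness theorems concern programs with first-order inputs and outputs. Huot, Staton and Vákár [7, §7.2] observe that such correctness does not determine the derivative of a higher-order function, and they ask about canonical derivatives. Derivatives of functionals on real functions are treated in [5]. To my knowledge, no earlier theorem shows that differentiation of real-valued programs respects contextual equivalence at all types.

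**New results.** Let $L$ be the call-by-value language FPC, which has sums, products, functions and recursive types, extended with real numbers, smooth partial primitives and a sign test. Let $L^D$ add a nestable derivative operator. Let $L^+$ further add all first-order functions, with arbitrarily prescribed derivatives of all orders. Precise definitions are in §2.

**Theorem A.** *Let $\mathcal K$ be a cocomplete category with finite biproducts.*

1. *Continuous $\mathcal K$-valued families form a latent hyperfibration over cpos and partial continuous maps.*
2. *Its dual $\mathbf{Lens}(\mathcal K)$ has restriction products, sums and partial exponentials. It has minimal solutions of all recursive type equations built from these, of any variance.*
3. *For $\mathcal K=\mathbf{Vect}_{\mathbb R}$, the interpretation of $L$ is computationally adequate. A program $\mathsf{real}^k\rightharpoonup\mathsf{real}^m$ denotes the function it computes together with its transposed Jacobian.*

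**Theorem B (full abstraction).** *Both inclusions $L\subset L^D\subset L^+$ preserve and reflect the contextual preorder, for open and closed terms of every type.*

Thus every valid rewriting of smooth code remains valid under differentiation, even when the code is linked against functions whose declared gradients are false. Section 6 derives the consequences for lenses and shows that Theorem B depends on sequentiality.

Theorem A settles the semantic problem of [19]. We do not design a target type theory or analyse running time.

## 2. The languages

Types are
$$\tau::=\mathsf{real}\mid 1\mid\tau+\tau\mid\tau\times\tau\mid\tau\rightharpoonup\tau\mid\alpha .$$
There are countably many names $\alpha$, each with a declaration $\alpha\cong\tau_\alpha$. The type $\tau_\alpha$ may mention any names in any position. We assume every finite system of type equations is declared, so recursive functions are definable at all types.

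Terms are built from variables, constants, unit, pairs, projections, injections, case, abstraction, application, $\mathsf{fold}$ and $\mathsf{unfold}$. Every language below has a numeral for each real number and a constant $\mathsf{pos}:\mathsf{real}\rightharpoonup\mathsf{bool}$, where $\mathsf{bool}=1+1$. As in [1], this sign test is undefined at $0$.

A *primitive* $p:\mathsf{real}^k\rightharpoonup\mathsf{real}$ consists of a set $U_p\subseteq\mathbb R^k$ and a formal power series $p_a\in\mathbb R[[X_1,\dots,X_k]]$ for each $a\in U_p$. It is *smooth* if $U_p$ is open and the $p_a$ are the Taylor series of a $C^\infty$ function. Fix any set $\Sigma$ of smooth primitives containing addition and multiplication.

- $L$ has the primitives in $\Sigma$.
- $L^D$ also has $D:(\mathsf{real}\rightharpoonup\mathsf{real})\rightharpoonup\mathsf{real}$, the derivative at $0$. Gradients and reverse derivatives at arbitrary points are definable from it coordinatewise.
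- $L^+$ has $D$ and all primitives.

In particular, $L^+$ has total comparisons and custom gradients. It also has stop-gradient $\mathsf{sg}$, whose series at $a$ is the constant $a$.

**Evaluation.** We use nested dual numbers (compare [16]). Put
$$W_n=\mathbb R[\varepsilon_1,\dots,\varepsilon_n]/(\varepsilon_1^2,\dots,\varepsilon_n^2),$$
and write $\operatorname{re}w$ for the constant term of $w$. Running programs may contain brackets $\langle M\rangle$. Evaluation proceeds inside brackets, and the *depth* of a redex is the number of brackets around it. At depth $n$, numerals lie in $W_n$.

We add the following to the usual deterministic call-by-value rules. At depth $n$:

- $p(w)\to p_a(w-a)$, if $a=\operatorname{re}w\in U_p$.
- $\mathsf{pos}(w)\to\mathsf{true}$ if $\operatorname{re}w>0$, and $\mathsf{pos}(w)\to\mathsf{false}$ if $\operatorname{re}w<0$.
- $DV\to\langle V\varepsilon_{n+1}\rangle$.
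- $\langle u+v\varepsilon_{n+1}\rangle\to v$, for $u,v\in W_n$.

The first rule uses only the terms of $p_a$ of degree at most $n$. A run either *terminates* in a value, is *infinite*, or gets *stuck* at a primitive or sign test applied outside its domain.

For a language $\mathcal L$, write $s\lesssim_{\mathcal L}t$ if termination of $C[s]$ implies termination of $C[t]$ for every closing $\mathcal L$-context $C$ of type $1$. Write $\approx_{\mathcal L}$ for the induced equivalence.

Finally, $L^\nabla$ is the sublanguage of $L^+$ in which $D$ occurs only through $\nabla=\lambda f.\,\mathsf{sg}(Df)$, which we treat as a constant. It contains $L$ and all primitives.

## 3. Partial lenses

We write composition from right to left. A *cpo* is a poset with suprema of $\omega$-chains. It may be empty and need not have a least element. A subset is *open* if it is upward closed and meets every chain whose supremum it contains. Partial continuous maps have open domains.

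Continuous families over domains are a standard model of dependent types; see [2, §4.3.5]. The order on lenses below is of the kind used for loops in [9]. The exponential adapts the Dialectica formula of [12, 19], replacing its direct sum by a colimit over the ordered domain of definition.

### 3.1 The fibration and its dual

A *family* on a cpo $X$ is a functor $A:X\to\mathcal K$ that takes suprema of chains to colimits. Consider the category of pairs $\mathbf X=(X,A)$ in which a map to $\mathbf Y=(Y,B)$ is a partial continuous $f:X\rightharpoonup Y$ with a natural transformation $A|_{\operatorname{dom}f}\to Bf$. The restriction of such a map is the identity on $\operatorname{dom}f$. The projection to cpos is therefore bijective on restriction idempotents, that is, hyperconnected.

Given $f$ and $B$, let $f^*B$ be $Bf$ on $\operatorname{dom}f$ and $0$ elsewhere. This is a family because $\operatorname{dom}f$ is open and $0$ is initial. The map $(f,\mathrm{id}):(X,f^*B)\to(Y,B)$ is prone in the sense of [3]. Indeed, given $(g,\psi)$ and a factorization $g=fh$ with $\operatorname{dom}h=\operatorname{dom}g$, the unique lift of $h$ is $(h,\psi)$. This proves Theorem A(1).

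A map of the dual [3, §6] is an equivalence class of spans with a subvertical leg and a prone leg having the same domain of definition. Taking the prone leg to be the one just constructed gives the following description.

A *lens* $u:(X,A)\rightharpoonup(Y,B)$ is a partial continuous map $u$, its *forward part*, together with maps
$$u^\sharp_x:B(ux)\to A(x),\qquad\text{natural in }x\in\operatorname{dom}u.$$
Composition is given by $(vu)^\sharp_x=u^\sharp_x\,v^\sharp_{ux}$.

### 3.2 The order

Put $u\sqsubseteq u'$ if, for every $x\in\operatorname{dom}u$, the value $u'x$ is defined and
$$ux\le u'x,\qquad u^\sharp_x=u'^\sharp_x\circ B(ux\le u'x).$$
No order is placed on the objects of $\mathcal K$. We repeatedly use the following immediate fact.

> $(*)$ Comparable lenses with the same forward part are equal.

**Lemma 1.** *The lenses $\mathbf X\rightharpoonup\mathbf Y$ form a cpo whose least element is the empty lens. Taking forward parts preserves suprema, and composition is continuous.*

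*Proof.* Let $(u_n)$ be a chain, and let $u$ be the supremum of the forward parts. For $x\in\operatorname{dom}u$ we have $B(ux)=\operatorname{colim}_nB(u_nx)$, taken over large $n$. The maps $(u_n)^\sharp_x$ form a cocone and so induce $u^\sharp_x$. Naturality and the least upper bound property hold because they hold after composing with each colimit injection.

Let $u\sqsubseteq u'$ and $v\sqsubseteq v'$, where $v$ has codomain $(Z,C)$. By naturality of $v^\sharp$,
$$u^\sharp_xv^\sharp_{ux}=u'^\sharp_x\,B(ux\le u'x)\,v^\sharp_{ux}=u'^\sharp_x\,v^\sharp_{u'x}\,C(vux\le vu'x)=u'^\sharp_x\,v'^\sharp_{u'x}\,C(vux\le v'u'x).$$
So composition is monotone. By $(*)$, a monotone lens-valued operation is continuous whenever its forward part is. ∎

### 3.3 Type formers

The unit is $(1,0)$. The restriction product of $(X,A)$ and $(Y,B)$ is $X\times Y$ with fibres $A(x)\oplus B(y)$. The backward maps of the projections are the injections. A pairing $\langle u,v\rangle$ is defined on $\operatorname{dom}u\cap\operatorname{dom}v$, and its backward map is the copairing of $u^\sharp$ and $v^\sharp$.

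Sums are disjoint unions, and products distribute over them. Pairing and copairing of lenses are monotone, hence continuous by $(*)$.

Let $[\mathbf X\rightharpoonup\mathbf Y]$ be the cpo of all lenses $u:\mathbf X\rightharpoonup\mathbf Y$, with fibres
$$H(u)=\operatorname*{colim}_{x\in\operatorname{dom}u}B(ux).$$
For $u\sqsubseteq u'$, the maps $B(ux\le u'x)$ induce $H(u)\to H(u')$.

**Lemma 2.** *$H$ is a family. There is an order isomorphism $\Lambda$ from lenses $\mathbf Z\times\mathbf X\rightharpoonup\mathbf Y$ to total lenses $\mathbf Z\to[\mathbf X\rightharpoonup\mathbf Y]$, natural with respect to total lenses in $\mathbf Z$.*

*Proof.* Let $u=\bigsqcup u_n$. Each $x\in\operatorname{dom}u$ lies in $\operatorname{dom}u_n$ for large $n$, and $B(ux)=\operatorname{colim}_nB(u_nx)$. A cocone on $(B(ux))_x$ is therefore the same as a compatible sequence of cocones on the diagrams $(B(u_nx))_x$. Hence $H(u)=\operatorname{colim}_nH(u_n)$.

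Let $\mathbf Z=(Z,C)$. Since $\oplus$ is a product, a lens $g:\mathbf Z\times\mathbf X\rightharpoonup\mathbf Y$ consists of a partial continuous map and two systems of maps
$$g^1_{z,x}:B(g(z,x))\to C(z),\qquad g^2_{z,x}:B(g(z,x))\to A(x),$$
each natural in $z$ and in $x$. The four naturality conditions say exactly the following.

- Naturality of $g^2$ in $x$: $u_z=(g(z,-),g^2_{z,-})$ is a lens.
- Naturality of $g^2$ in $z$: the map $z\mapsto u_z$ is monotone. It is then continuous by $(*)$.
- Naturality of $g^1$ in $x$: $g^1_{z,-}$ is a cocone, that is, a map $H(u_z)\to C(z)$.
- Naturality of $g^1$ in $z$: these maps are natural in $z$.

These are the data of a total lens $\Lambda g$. The construction is reversible, since separate and joint continuity agree for maps of cpos. The equation defining $g\sqsubseteq g'$ has two components. The second says that $u_z\sqsubseteq u'_z$, and the first is then the equation defining $\Lambda g\sqsubseteq\Lambda g'$. Finally, precomposing with $k\times\mathrm{id}$, for total $k$, substitutes $kz$ for $z$ and follows $g^1$ by $k^\sharp$. This gives naturality. ∎

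Put $\mathrm{ev}=\Lambda^{-1}(\mathrm{id})$. The assignment $[a\rightharpoonup b]=\Lambda(b\circ\mathrm{ev}\circ(\mathrm{id}\times a))$ is a functor on partial lenses, contravariant in $a$ and covariant in $b$. It is monotone, and its forward part is $u\mapsto bua$. So it is locally continuous by $(*)$.

For vector spaces, a cotangent at $u$ is a finite sum of classes $[x,b]$ with $b\in B(ux)$, and
$$\mathrm{ev}^\sharp_{u,x}(b)=([x,b],\,u^\sharp_xb).$$
This is the CHAD rule: the backward pass records the call and propagates the cotangent to the argument.

### 3.4 Recursive types

An *embedding-projection pair* is a pair of lenses $E,P$ with $PE=\mathrm{id}$ and $EP\sqsubseteq\mathrm{id}$.

**Lemma 3.** *Every chain $\mathbf X_0\to\mathbf X_1\to\cdots$ of embedding-projection pairs has a cocone of such pairs $(E_n,P_n)$ with $\bigsqcup E_nP_n=\mathrm{id}$.*

*Proof.* Let $\mathbf X_n=(X_n,A_n)$. For $n\le m$, write $E_{nm}:\mathbf X_n\to\mathbf X_m$ and $P_{mn}:\mathbf X_m\rightharpoonup\mathbf X_n$ for the composite pairs.

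The forward parts have the usual bilimit $X$. Its points are the sequences $x_n\in X_n\cup\{\bot\}$, not all $\bot$, that are compatible under the projections. It has pairs $(e_n,p_n)$ with $\bigsqcup e_np_n=\mathrm{id}$. Define
$$A(x)=\operatorname{colim}_nA_n(x_n),$$
over those $n$ with $x_n\ne\bot$, along the backward maps of the $P_{n+1,n}$. This is a family because colimits commute with colimits.

Let $P_n$ be $p_n$ with the colimit injection as its backward map. Then $P_n=P_{mn}P_m$. Since the injections are jointly epic,
$$P_mu\sqsubseteq P_mv\ \text{ for all large }m\quad\Longrightarrow\quad u\sqsubseteq v.\tag{1}$$

The equations $P_{m+1,m}E_{n,m+1}=E_{nm}$ show that the maps $(E_{nm})^\sharp_y$, for $m\ge n$, form a cocone. They induce $A(e_ny)\to A_n(y)$, naturally in $y$. This defines a lens $E_n$ with $P_mE_n=E_{nm}$ for $m\ge n$.

In particular $P_nE_n=\mathrm{id}$, and (1) gives $E_{n+1}E_{n,n+1}=E_n$. Also
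$$P_mE_nP_n=E_{nm}P_{mn}P_m\sqsubseteq P_m,$$
so $E_nP_n\sqsubseteq\mathrm{id}$ by (1). The supremum of the chain $E_nP_n$ is below $\mathrm{id}$ and has the same forward part. It equals $\mathrm{id}$ by $(*)$. ∎

We now apply the Smyth–Plotkin construction [17]; see [6] for partial maps. It needs a cpo-enriched category, a zero object whose zero maps are least, the cocones of Lemma 3, and locally continuous type formers. Here the zero object is the empty cpo.

The construction yields objects $[\![\alpha]\!]$ and isomorphisms $\mathrm{fold}_\alpha:[\![\tau_\alpha]\!]\to[\![\alpha]\!]$ that are *minimal* in the following sense. Define
$$\pi^0_\alpha=\emptyset,\qquad\pi^{n+1}_\alpha=\mathrm{fold}_\alpha\circ\tau_\alpha(\pi^n)\circ\mathrm{fold}_\alpha^{-1},$$
where $\tau(\pi^n)$ is the functorial action of $\tau$. Then $\bigsqcup_n\pi^n_\alpha=\mathrm{id}$. This proves Theorem A(2).

## 4. Adequacy and correctness

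Take $\mathcal K=\mathbf{Vect}_{\mathbb R}$. We interpret all of $L^\nabla$.

- The type $\mathsf{real}$ is the discrete cpo $\mathbb R$ with constant fibre $\mathbb R$.
- A primitive $p$ has domain $U_p$. Its value at $a$ is the constant term of $p_a$, and its backward map is the transpose of the linear term.
- The test $\mathsf{pos}$ has its evident forward part and zero backward map.
- The constant $\nabla$ sends a lens $u$ with $0\in\operatorname{dom}u$ to $u^\sharp_0(1)$. Its backward map is zero.

The other constructs have the standard call-by-value interpretation in the structure of §3. Values denote total lenses, and substitution of values is composition. For a closed value $V$ with real numerals, write $|V|$ for the point it denotes.

Let $\mathbf I_n=(1,\mathbb R^n)$. A numeral $a+\sum b_i\varepsilon_i+(\text{higher terms})$ in $W_n$ denotes the lens $\mathbf I_n\to[\![\mathsf{real}]\!]$ with value $a$ and backward map $1\mapsto(b_i)$. So a closed bracket-free term $M:\tau$ with numerals in $W_n$ denotes a lens $[\![M]\!]_n:\mathbf I_n\rightharpoonup[\![\tau]\!]$.

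**Lemma 4.** *If $M$ evaluates to $V$ at depth $n$, then $[\![M]\!]_n=[\![V]\!]_n$.*

*Proof.* Induct on the length of the evaluation. The FPC rules are the $\beta$-laws of §3. The rule for $\mathsf{pos}$ is immediate. For a primitive, take the constant and linear parts of $p_a(w-a)$.

Now consider $\nabla V$. It returns $\operatorname{re}v$, where $V\varepsilon_{n+1}$ evaluates to $u+v\varepsilon_{n+1}$. By induction, $\operatorname{re}v$ is the last coordinate of the backward map of $[\![V\varepsilon_{n+1}]\!]_{n+1}$ at $1$. The lens $[\![V]\!]_{n+1}$ factors through the projection to $\mathbf I_n$, so it contributes nothing to that coordinate. By the formula for $\mathrm{ev}^\sharp$, the coordinate is $f^\sharp_0(1)$, where $f$ is the point underlying $[\![V]\!]_n$. Thus $\nabla V$ and $\operatorname{re}v$ denote the same value, and both have zero backward map. ∎

**Proposition 5 (adequacy).** *A closed $L^\nabla$-term terminates if and only if its denotation is defined.*

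*Proof.* Lemma 4 gives one direction. For the other we use Pitts' method [14].

Call a relation between points and closed values of a type *admissible* if it is contained in $\{(x,V):x\le|V|\}$ and is closed under suprema of chains in $x$. We construct admissible relations $\lhd$ such that:

- at $\mathsf{real}$ and $1$, $x\lhd V$ iff $x=|V|$;
- at sums and products, $\lhd$ is defined componentwise;
- $\mathrm{fold}\,x\lhd\mathsf{fold}\,V$ iff $x\lhd V$;
- at function types, $u\lhd V$ iff $u\sqsubseteq|V|$ and, whenever $x\lhd V_1$ and $ux$ is defined, $VV_1$ evaluates to some $V_2$ with $ux\lhd V_2$.

These clauses preserve admissibility; at function types this uses determinism. Given admissible families $R,R'$ at the type names, let $\tau(R',R)$ be the relation obtained by using $R'$ at negative occurrences and $R$ at positive ones.

Admissible families form a complete lattice. The Knaster–Tarski theorem therefore gives $R,R'$ with $R_\alpha=\tau_\alpha(R',R)$ and $R'_\alpha=\tau_\alpha(R,R')$, suppressing $\mathrm{fold}$.

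Say that a partial map $\pi$ *sends $R$ into $R'$* if $(\pi x,V)\in R'$ whenever $(x,V)\in R$ and $\pi x$ is defined. Suppose $\pi^n$ does so. Induction on $\tau$ shows that $\tau(\pi^n)$ sends $\tau(R',R)$ into $\tau(R,R')$. At $\sigma\rightharpoonup\tau$, apply the hypothesis for $\sigma$ to the argument and the hypothesis for $\tau$ to the result, and note that $\tau(\pi^n)\,u\,\sigma(\pi^n)\sqsubseteq u$.

It follows by induction that every $\pi^n$ sends $R$ into $R'$. Minimality gives $R\subseteq R'$, and symmetry gives equality. This constructs $\lhd$.

Induction on terms now proves the following. If $\vec x\lhd\vec V$ and $[\![M]\!]\vec x$ is defined, then $M[\vec V]$ evaluates to a value related to $[\![M]\!]\vec x$. The FPC cases follow directly from the clauses. For an abstraction, the required inequality follows from $\vec x\le|\vec V|$ by monotonicity. Primitives and $\mathsf{pos}$ are immediate.

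For $\nabla$, suppose $u\lhd V$ and $0\in\operatorname{dom}u$. Then $V0$ terminates. So does $V\varepsilon_1$, because setting $\varepsilon_1=0$ commutes with all evaluation rules and preserves real parts. By Lemma 4, $\nabla V$ returns $|V|^\sharp_0(1)$. This equals $u^\sharp_0(1)$ because $u\sqsubseteq|V|$. ∎

*Proof of Theorem A(3).* Let the $L$-program $M$ compute $f:\mathbb R^k\rightharpoonup\mathbb R^m$. By Lemma 4 and Proposition 5, $f$ is the forward part of its lens.

A terminating run at $a$ makes finitely many smooth primitive calls and strict sign tests. All nearby inputs follow the same path, so near $a$ the function $f$ is a fixed composite of smooth maps. The run at depth $k$ on $(a_i+\varepsilon_i)_i$ also follows that path. By the chain rule, the linear part of its result is the Jacobian of $f$ at $a$. Lemma 4 identifies the backward map with its transpose. ∎

## 5. Full abstraction

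Consider either inclusion in Theorem B. Let $s,t$ belong to the smaller language, and let $C$ be a context of the larger one such that
$$S=C[s]\ \text{terminates},\qquad T=C[t]\ \text{does not}.$$
We must find a context of the smaller language with the same property; the other direction of the theorem is trivial. We do so by replacing the extra constants with closed $L$-values. These constants occur only in $C$, so $s$ and $t$ are unchanged.

Approximating the constants is not enough, because nontermination is not stable under perturbation. The run of $T$ may be infinite, or it may be stuck on an exact zero. For infinite runs we use connectedness, adapting an argument known for while-programs on topological algebras [18].

**Lemma 6.** *Let $P_\lambda$ be a family of closed programs, possibly containing $D$, indexed by an interval. Suppose they differ only in numerals, which depend continuously on $\lambda$, and in primitives. Suppose each primitive has a fixed open domain and is jointly smooth in $\lambda$ and its argument. If every $P_\lambda$ terminates, then all take the same number of steps.*

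*Proof.* Fix $\lambda_0$ and induct along its finite run. Each numeral produced depends continuously on $\lambda$ near $\lambda_0$. Membership in the domain of a primitive is an open condition, and so is each outcome of a sign test. So the same rules apply for all nearby $\lambda$. The number of steps is thus locally constant on a connected set. ∎

### 5.1 From $L^+$ to $L^D$

For each of the finitely many primitives $p\notin\Sigma$ in $C$, let $A_p$ be the finite set of real parts of arguments at which the run of $S$ calls $p$. Let $n_0$ be the greatest depth reached in that run.

Take $\delta>0$ so small that, for each $p$, the closed $\delta$-balls about the points of $A_p$ are disjoint. For $n\ge n_0$ and $\lambda\in[0,1]$, define a smooth primitive $p^{n,\lambda}$ on the union of the open balls. On the ball about $a$, put
$$p^{n,\lambda}(x)=(1-\lambda)\,p_a^{\le n_0}(x-a)+\lambda\,p_a^{\le n}(x-a),$$
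where the superscripts denote truncation by degree.

This primitive can be programmed in $L$, with the same behaviour at every depth: select a ball using the tests $\mathsf{pos}(\delta^2-\|x-a\|^2)$, and then evaluate a polynomial. If no ball applies, get stuck.

Let $S^{n,\lambda}$ and $T^{n,\lambda}$ be the results of replacing every $p$ by $p^{n,\lambda}$. The program $S^{n,\lambda}$ has the same run as $S$. It therefore suffices to find $\delta,n,\lambda$ for which $T^{n,\lambda}$ does not terminate.

*Case 1: $T$ gets stuck, or calls some $p$ with real part $b\notin A_p$.* Consider the first such event. Choose $n$ at least as large as every depth reached up to that event. If there is a point $b$, shrink $\delta$ so that the balls for $p$ miss it. Then $T^{n,1}$ follows $T$ up to the event and gets stuck there.

*Case 2: $T$ runs forever and calls each $p$ only over $A_p$.* Fix $\delta$, and suppose that every $T^{n,\lambda}$ terminates. The program $T^{n,0}$ does not depend on $n$; say it takes $\ell$ steps. By Lemma 6, every $T^{n,1}$ takes $\ell$ steps. But if $n>\ell$, then $T^{n,1}$ follows $T$ for $\ell+1$ steps, since the depth grows by at most one per step. This is a contradiction.

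Hence $L^D\subset L^+$ is fully abstract.

### 5.2 Traces

Now let $s,t\in L$ and $C\in L^D$, so that all primitives are smooth. We need to compare a run using $D$ with a run using a finite-difference substitute.

Take a finite initial segment of a run. Name each numeral by a variable, either at the start or when it is created. The FPC rules only move these names around. The remaining work is recorded by a finite *trace* of instructions:
$$y:=c,\qquad y:=p(\vec z),\qquad\text{assert }z>0\text{ or }z<0,\qquad\text{open }x,\qquad y:=\text{close }z.$$
The last two record the opening and closing of a bracket, and they delimit a *block*. Blocks are properly nested, and some may still be unclosed at the end of the segment. Only the number $y$ leaves a closed block.

To each variable $y$ lying inside $d$ blocks, with opening variables $x_1,\dots,x_d$, we attach a smooth germ $F_y$ at $0\in\mathbb R^d$. A numeral gives a constant germ, $x_i$ gives the $i$-th coordinate, and a primitive call gives $p(F_{\vec z})$. For $y:=\text{close }z$, put
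$$F_y(x)=\partial_{d+1}F_z(x,0).$$
A germ from an outer block is regarded as independent of the inner coordinates.

By induction, the value of $y$ in the run is the Taylor series of $F_y$ evaluated at $(\varepsilon_1,\dots,\varepsilon_d)$. For primitives this is the chain rule for Taylor series. For closing a block it follows from $\varepsilon_{d+1}^2=0$. In particular,
$$\operatorname{re}y=F_y(0).\tag{2}$$
The same induction shows that the germs are well defined, since $F_{\vec z}(0)$ lies in the open domain of the primitive being called.

We shall replace $D$ by $L$-values of the form
$$G=\lambda f.\ \mathsf{let}\ r_0=f(b_0)\ \mathsf{in}\ \cdots\ \mathsf{let}\ r_K=f(b_K)\ \mathsf{in}\ \rho(r_0,\dots,r_K),\qquad b_0=0.$$
The *replay* of a trace with $G$ executes its instructions over the reals, as follows.

- A closed block is executed $K+1$ times, with $x=b_0,\dots,b_K$. Its output is $\rho$ applied to the $K+1$ results.
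- An unclosed block is entered once, with $x=0$.

The replay *succeeds* if all its operations are defined and all its assertions hold.

**Lemma 7.** *Suppose the replay of a segment of the run of $P$ succeeds. Then $P[G/D]$ runs for at least as many steps as the segment. If the segment is a terminating run, then $P[G/D]$ terminates. If the segment ends just before a primitive call or sign test, then $P[G/D]$ reaches that call with the replayed values as arguments.*

*Proof.* With numerals replaced by names, evaluation is determined by the outcomes of the sign tests. Where $P$ evaluates $Vx$ once inside a bracket, $P[G/D]$ evaluates the same symbolic term for $x=b_0,\dots,b_K$ in turn. The assertions force each of these evaluations along the recorded path. If the block is unclosed, we follow only the first, which has $x=0$. The claims follow by induction on the length of the trace, as each original step is matched by at least one step. ∎

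### 5.3 Removing $D$ when $T$ runs forever

For $h>0$, let $G_h$ sample $f$ at $0$ and $h$, and return $h^{-1}(f(h)-f(0))$. Here $h$ and $h^{-1}$ are numerals.

*Every finite trace replays successfully with $G_h$ for all small $h$.* To see this, define smooth germs $\widetilde F_y(x;h)$ at $(0;0)$ by the same rules as $F_y$, except that closing a block gives
$$\widetilde F_y(x;h)=\int_0^1\partial_{d+1}\widetilde F_z(x,\theta h;h)\,d\theta .$$
For $h\ne0$ this is the difference quotient. For $h=0$ it is $F_y(x)$. The replayed values of $y$ are therefore $\widetilde F_y(x;h)$ with $x\in\{0,h\}^d$, and they tend to $F_y(0)$. By (2), the finitely many open conditions in the trace hold for small $h$.

By Lemma 7, $S[G_h/D]$ terminates for all $h$ in some interval $(0,h_0)$. Applying the lemma to longer and longer segments of $T$ shows that the length of the run of $T[G_h/D]$ tends to infinity as $h\to0$. By Lemma 6, $T[G_h/D]$ cannot terminate for every $h\in(0,h_0)$. Some $G_h$ therefore gives the required context.

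### 5.4 Removing $D$ when $T$ gets stuck

Now both runs have finite traces. We must reproduce the argument of the stuck call *exactly*.

We shall use a high-order difference formula and round its output to the finitely many exact derivative values that occur. The difficulty is that $G$ cannot know its nesting depth. Rounding an inner call must not destroy the small variations measured by an outer call. We avoid this by separating two scales: each variation will be either of order at least $h^m$ or smaller than every power of $h$, with $m$ independent of the accuracy of the formula.

**The number $m$.** Let $N$ be the total number of closed blocks in the two traces, and let
$$Y=\{F_y(0):y\text{ is the output of a closed block}\}.$$
Call a subspace of $\mathbb R^d$ *diagonal* if it is defined by equations of the forms $x_i=x_j$ and $x_i=0$. There are finitely many for each $d$.

For each block output $y$ and each diagonal subspace $\Delta$, consider the Taylor series of $(F_y-F_y(0))|_\Delta$ at $0$. If it is nonzero, let $Q_{y,\Delta}$ be its lowest nonzero homogeneous part. Choose $m\ge1$ bounding the degrees of all the $Q_{y,\Delta}$, and put
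$$K=m+N+2.$$

**The nodes.** Put $\xi_0=0$. For $k\in\{0,\dots,K\}^d$, write $\xi_k=(\xi_{k_1},\dots,\xi_{k_d})$. As $(\xi_1,\dots,\xi_K)$ ranges over $\mathbb R^K$, the point $\xi_k$ ranges over a whole diagonal subspace $\Delta(k)$. So whenever $Q_{y,\Delta(k)}$ exists, $Q_{y,\Delta(k)}(\xi_k)$ is a nonzero polynomial in $\xi_1,\dots,\xi_K$.

Choose distinct nonzero $\xi_1,\dots,\xi_K$ at which none of these finitely many polynomials vanishes. For each block output $y$ and each $k$, one of the following then holds as $h\to0^+$:

- **(F)** $F_y(h\xi_k)-F_y(0)=O(h^r)$ for every $r$.
- **(N)** $|F_y(h\xi_k)-F_y(0)|\ge\kappa h^m$ for some $\kappa>0$ and all small $h$.

The index $k=0$ satisfies (F).

**The substitute.** Lagrange interpolation gives weights $w_l$ such that $\sum_lw_l\,q(\xi_l)=q'(0)$ for all polynomials $q$ of degree at most $K$. For small $h>0$, define
$$\operatorname{round}_h(v)=\begin{cases}c&\text{if }c\in Y\text{ and }|v-c|<h^{m+1},\\ v&\text{if }|v-c|>h^{m+1}\text{ for all }c\in Y,\end{cases}$$
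and leave it undefined otherwise. This is definable from arithmetic and $\mathsf{pos}$. Let
$$G'_h(f)=\operatorname{round}_h\Big(h^{-1}\sum_{l=0}^Kw_l\,f(h\xi_l)\Big).$$

In a replay with $G'_h$, a variable $y$ inside $d$ blocks is computed once for each $k\in\{0,\dots,K\}^d$ that has $k_i=0$ at the unclosed blocks. Call this value $\hat y(k)$. Let $j(y)\le N$ be the number of close instructions in the trace up to and including the definition of $y$.

**Lemma 8.** *For all small $h$, both replays succeed, and*
$$\hat y(k)=F_y(h\xi_k)+O(h^{K-j(y)}),\qquad\hat y(0)=F_y(0).$$

*Proof.* Induct along each trace. There are finitely many pairs $(y,k)$, so we may shrink $h$ at each stage. Note that $K-j(y)\ge m+2$.

Numerals and opening variables are exact. The estimate implies $\hat z(k)\to F_z(0)$ for each earlier variable $z$. By (2), assertions hold and primitive calls are defined for small $h$. Primitives preserve the estimate because they are locally Lipschitz. They clearly preserve exactness at $k=0$.

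Consider $y:=\text{close }z$, with $y$ inside $d$ blocks. We have $j(z)\le j(y)-1$. The value before rounding is
$$\begin{aligned}v&=h^{-1}\sum_lw_l\,\hat z(k,l)\\&=h^{-1}\sum_lw_l\,F_z(h\xi_k,h\xi_l)+O(h^{K-j(y)})\\&=F_y(h\xi_k)+O(h^{K-j(y)}).\end{aligned}$$
The last line uses Taylor's theorem to degree $K$ in the final variable, together with the choice of weights.

In case (F), $v-F_y(0)=O(h^{m+2})$. So rounding returns exactly $F_y(0)$, which differs from $F_y(h\xi_k)$ by $O(h^r)$ for every $r$. This gives the estimate, and also exactness at $k=0$.

In case (N), $|v-F_y(0)|\ge\kappa h^m/2>h^{m+1}$ for small $h$. Since $v\to F_y(0)$, it also stays away from the other points of $Y$. So rounding returns $v$, and the estimate holds. ∎

Fix such an $h$. By Lemma 7, $S[G'_h/D]$ terminates.

The blocks surrounding the stuck call of $T$ are all unclosed, so the arguments of that call are replayed at $k=0$. By Lemmas 7 and 8 and equation (2), $T[G'_h/D]$ reaches the call with exactly the same real parts as $T$. It is therefore stuck.

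Together with §5.3, this shows that $L\subset L^D$ is fully abstract. Theorem B is proved. ∎

## 6. Consequences and sharpness

**Corollary C.** *Let $s,t:\sigma\rightharpoonup\tau$ be closed $L$-values, with lenses $|s|$ and $|t|$.*

1. *We have $s\approx_Lt$ if and only if every $L^\nabla$-definable lens $[\![\sigma\rightharpoonup\tau]\!]\rightharpoonup[\![1]\!]$ is defined at both of $|s|,|t|$ or at neither.*
2. *If $s\approx_Lt$, then $q\circ|s|\circ c=q\circ|t|\circ c$ for all $L^\nabla$-definable lenses $c:[\![\mathsf{real}^k]\!]\rightharpoonup[\![\sigma]\!]$ and $q:[\![\tau]\!]\rightharpoonup[\![\mathsf{real}^m]\!]$.*
3. *At type $(\mathsf{real}^j\rightharpoonup\mathsf{real})\rightharpoonup\mathsf{real}$, we have $s\approx_Lt$ if and only if $|s|=|t|$.*

*Proof.* (1) The terms $C[s]$ and $(\lambda x.C[x])\,s$ have the same denotation. By Proposition 5, the stated condition is therefore $s\approx_{L^\nabla}t$. Since $L\subset L^\nabla\subset L^+$, Theorem B applies.

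(2) The domain, values and backward matrices of these composites can be read off in $L^\nabla$, the matrices by using $\nabla$. Distinct reals $r,r'$ are separated by termination of $\mathsf{pos}(x-r)$.

(3) Equal lenses give equivalent programs by (1). Conversely, assume $s\approx_Lt$, and let $u$ be any point of $[\![\mathsf{real}^j\rightharpoonup\mathsf{real}]\!]$. Its fibre is $\bigoplus_{x\in\operatorname{dom}u}\mathbb R$.

For $a\in\mathbb R^j$, choose a primitive $p(\theta,x)$ with domain $\{0\}\times\operatorname{dom}u$ whose values and linear terms in $x$ are those of $u$. Let its coefficient of $\theta$ be $1$ at $x=a$ and $0$ elsewhere. The lens $c$ denoted by $\lambda\theta.\lambda x.\,p(\theta,x)$ has $c(0)=u$, and $c^\sharp_0$ extracts the coordinate at $a$. By (2), $|s|$ and $|t|$ agree at $u$ in definedness, in value and in every backward coordinate. ∎

Part (3) cannot hold at all types. At types not involving $\mathsf{real}$, the lens model is the ordinary cpo model, which contains parallel-or and is not fully abstract [15].

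Two examples show that Theorem B is not a formal consequence of the chain rule.

**It fails with joins.** Add to $L$ a constant $\vee$ that takes two thunks of type $1\rightharpoonup1$ and terminates when either does. This is the join of two restriction idempotents. Let $\mathsf{low}(G,f)$ terminate exactly when $Gf$ returns a number below $1/2$. For integers $r\ge1$, put
$$k_r=\lambda x.\ \mathsf{if}\ \mathsf{pos}(1-r^2x^2)\ \mathsf{then}\ x\ \mathsf{else}\ 0 .$$
Using recursion for the infinite join, define
$$s=\lambda G.\ \mathsf{low}(G,\lambda x.0),\qquad t=\lambda G.\ \Big(\mathsf{low}(G,\lambda x.0);\ \bigvee_{r\ge1}\mathsf{low}(G,k_r)\Big).$$

The ordinary cpo model with discrete reals is adequate for this language, by the proof of Proposition 5 with $\mathcal K$ trivial and $\vee$ in place of $\nabla$. In that model, the zero function is the supremum of its restrictions $z_r$ to $\{0\}\cup\{|x|>1/r\}$, and $z_r\le k_r$. By continuity, if $G(\lambda x.0)$ is defined, then it equals $G(k_r)$ for some $r$. So $s$ and $t$ have the same denotation and are contextually equivalent.

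However, $D(\lambda x.0)=0$ and $Dk_r=1$ for every $r$. Thus $sD$ terminates and $tD$ does not.

**It fails for dual numbers represented as ordinary pairs.** Let $s(g,x)$ terminate exactly when the booleans $g(x)$ and $g(0)$ are defined and different. Let $t(g,x)$ do the same and then evaluate and discard $\mathsf{pos}(x)$. If $s(g,x)$ terminates then $x\ne0$, so $|s|=|t|$ and $s\approx_Lt$.

The dual-numbers translation replaces $\mathsf{real}$ by $\mathsf{real}\times\mathsf{real}$. Apply the translated programs to $x=(0,1)$ and $g(a,b)=\mathsf{pos}(b-\tfrac12)$. The first terminates and the second is stuck.

This context makes a forward value depend on an incoming tangent. The fibred structure of a lens rules out such a dependence.

## References

1. M. Abadi, G. Plotkin. *A simple differentiable programming language.* POPL 2020.
2. D. Ahman. *Fibred computational effects.* arXiv:1710.02594.
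3. R. Cockett, G. Cruttwell, J. Gallagher, D. Pronk. *Latent fibrations: fibrations for categories of partial maps.* arXiv, 2020.
4. G. Cruttwell, J. Gallagher, D. Pronk. *Categorical semantics of a simple differential programming language.* ACT 2020.
5. P. Di Gianantonio, A. Edalat, R. Gutin. *A language for evaluating derivatives of functionals using automatic differentiation.* arXiv:2210.06095.
6. M. Fiore. *Axiomatic Domain Theory in Categories of Partial Maps.* Cambridge University Press, 1996.
7. M. Huot, S. Staton, M. Vákár. *Higher order automatic differentiation of higher order functions.* arXiv:2101.06757.
8. F. Lucatelli Nunes. *Freely generated categorical structures and automatic differentiation.* Thesis, Utrecht, 2026. arXiv:2609.40046.
9. F. Lucatelli Nunes, G. Plotkin, M. Vákár. *Unraveling the iterative CHAD.* arXiv:2505.15002.
10. F. Lucatelli Nunes, M. Vákár. *CHAD for expressive total languages.* arXiv:2110.00446.
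11. F. Lucatelli Nunes, M. Vákár. *Automatic differentiation for ML-family languages: correctness via logical relations.* arXiv:2210.07724.
12. F. Lucatelli Nunes, M. Vákár. *Monoidal closure of Grothendieck constructions via Σ-tractable monoidal structures and Dialectica formulas.* Theory Appl. Categ. 44 (2025).
13. D. Mazza, M. Pagani. *Automatic differentiation in PCF.* arXiv:2011.03335.
14. A. Pitts. *Relational properties of domains.* Inform. and Comput. 127 (1996).
15. G. Plotkin. *LCF considered as a programming language.* Theoret. Comput. Sci. 5 (1977).
16. J. Siskind, B. Pearlmutter. *Nesting forward-mode AD in a functional framework.* Higher-Order Symb. Comput. 21 (2008).
17. M. Smyth, G. Plotkin. *The category-theoretic solution of recursive domain equations.* SIAM J. Comput. 11 (1982).
18. J. Tucker, J. Zucker. *Computation by "While" programs on topological partial algebras.* Theoret. Comput. Sci. 219 (1999).
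19. M. Vákár, T. Smeding. *CHAD: Combinatory homomorphic automatic differentiation.* arXiv:2103.15776.
20. M. Vákár. *Denotational correctness of forward-mode automatic differentiation for iteration and recursion.* arXiv:2007.05282.
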